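\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sca}{\mathfrak{s}}
\newcommand{\Mone}{\mathrm{M}_1}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1:}}

\title{\bf Fractional diffusion limits for a kinetic Fokker-Planck equation with Maxwell boundary conditions in the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

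\begin{document}
\maketitle

\begin{abstract}
We study a particle in $\R_+$ whose velocity is a diffusion with a heavy-tailed equilibrium. At the wall $x=0$, the particle is reflected specularly with probability $1-p$, and is re-emitted with a velocity of law $\mu$ with probability $p\in(0,1]$. We give a necessary and sufficient condition on $\mu$ for the rescaled position to converge, and we identify all the limits. They are reflected stable processes which leave the wall either continuously or by power-law jumps, and the threshold between the two behaviours is an explicit function of $p$. For $p=1$, this gives the optimal form of a theorem of B\'ethencourt.
\end{abstract}

\section{Introduction}

When the equilibrium of a linear kinetic equation has a heavy tail, the large-scale behaviour of the position is described by a fractional heat equation. This was shown by Mellet, Mischler and Mouhot \cite{MMM} for scattering equations. Lebeau and Puel \cite{LP} and Fournier and Tardif \cite{FT} treated the one-dimensional kinetic Fokker-Planck equation, that is, the \emph{free process}
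\begin{equation}\label{free}
V_t=v_0+\int_0^t \mathrm F(V_s)\dr s+B_t,\qquad X_t=x_0+\int_0^tV_s\dr s,
\end{equation}
where $B$ is a Brownian motion. We work throughout under the following condition.

\begin{assumption}\label{A1}
There are $\beta\in(1,5)$ and an even $C^1$ function $\Theta:\R\to(0,\infty)$, with $|v|\Theta(v)\to1$ at infinity, such that $\mathrm F=\frac\beta2\Theta'/\Theta$. Moreover, $\mathrm F$ is bounded and Lipschitz.
\end{assumption}

Set $\alpha=(\beta+1)/3\in(2/3,2)$. By \cite{FT}, the finite-dimensional distributions of $(\epsilon^{1/\alpha}X_{t/\epsilon})_{t\ge0}$ converge to those of a symmetric stable process $Z^\alpha$, with $\EE[e^{iyZ^\alpha_t}]=e^{-t\sigma_\alpha|y|^\alpha}$ for an explicit $\sigma_\alpha>0$.

\medskip
B\'ethencourt \cite{B} added a wall at $x=0$, which re-emits the particle with an independent velocity of law $\mu$. He proved that the limit becomes $(Z^\alpha_t-\inf_{s\le t}Z^\alpha_s)_{t\geq0}$. The convergence holds for finite-dimensional distributions if $\mu$ has a moment of order larger than $(\beta+1)/2$, and in the $\Mone$-topology if it has a moment of order larger than $(\beta+1)(\beta+2)/6$. He left open the case of heavier tails, and the case of a wall mixing diffusive and specular reflections, known as the Maxwell boundary condition. We treat both problems.

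\medskip
Fix $p\in(0,1]$, set $q=1-p$, and let $\mu$ be a probability measure on $(0,\infty)$. Consider independent random variables $M_n$ of law $\mu$ and $\iota_n$ of Bernoulli law with parameter $p$, all independent of $B$. For $(x_0,v_0)$ in $E=((0,\infty)\times\R)\cup(\{0\}\times(0,\infty))$, the \emph{reflected process} solves
\begin{equation}\label{refl}
\left\lbrace\begin{aligned}
\bm X_t&=x_0+\int_0^t\bm V_s\dr s,\\
\bm V_t&=v_0+\int_0^t\mathrm F(\bm V_s)\dr s+B_t+\sum_{n\ge1}\big(\iota_nM_n-(1-\iota_n)\bm V_{t_n-}-\bm V_{t_n-}\big)\bm 1_{\{t_n\le t\}},
\end{aligned}\right.
\end{equation}
where $0<t_1<t_2<\cdots$ are the positive zeros of $\bm X$. The model of \cite{B} is the case $p=1$. In Subsection \ref{ss:wp} we unfold the specular reflections, which gives a continuous real-valued process $\bm Y$ such that $|\bm Y|$ has the law of $\bm X$.

\medskip
The results are governed by the exponent
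\begin{equation}\label{theta}
\theta=\frac\alpha2-\frac1\pi\arcsin\Big((1-p)\sin\frac{\pi\alpha}2\Big)\ \in\ \big((\alpha-1)_+,\,\alpha/2\big].
\end{equation}
For each $a\in(0,\theta]$, we build in Section \ref{s:limit} a self-similar process $Y^a$ started from $0$, and we set $R^a=|Y^a|$. Away from $0$, the process $R^a$ moves like $Z^\alpha$. When a jump would take it to a point $-y<0$, it goes to $y$ with probability $1-p$ and to $0$ with probability $p$. It leaves $0$ continuously if $a=\theta$, and by jumps of intensity $x^{-1-a}\dr x$ if $a<\theta$. The corresponding conditions on $\mu$ are the following.
\begin{itemize}[leftmargin=3.2cm]
\item[$(\mathrm C_a)$, $a<\theta$:] $v\mapsto\mu((v,\infty))$ is regularly varying at infinity with index $-3a$.
\item[$(\mathrm C_\theta)$:] $v\mapsto\ell_\mu(v)=\int(u\wedge v)^{3\theta}\mu(\dr u)$ is slowly varying at infinity.
\end{itemize}
Condition $(\mathrm C_\theta)$ holds if $\mu$ has a moment of order $3\theta$, and also if its tail is regularly varying with index $-3\theta$. To obtain a sharp statement when $p<1$, we need a rate in Assumption \ref{A1}.

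\begin{assumption}\label{A2}
Either $p=1$, or $|v|\Theta(v)=1+O(|v|^{-\kappa})$ at infinity for some $\kappa>0$.
\end{assumption}

The standard force $\mathrm F(v)=-\frac\beta2\frac v{1+v^2}$ satisfies it with $\kappa=2$. Here is our main result.

\begin{theorem}\label{main}
Grant Assumptions \ref{A1} and \ref{A2}. Let $\mu$ be any probability measure on $(0,\infty)$, and let $(\bm X,\bm V)$ solve \eqref{refl} with $(x_0,v_0)\in E$.
\begin{enumerate}[label=(\roman*)]
\item The random variable $\epsilon^{1/\alpha}\bm X_{1/\epsilon}$ converges in law in $\R_+$ as $\epsilon\to0$ if and only if $(\mathrm C_a)$ holds for some $a\in(0,\theta]$.
\item Under $(\mathrm C_a)$, the process $(\epsilon^{1/\alpha}\bm Y_{t/\epsilon})_{t\ge0}$ converges in law to $Y^a$ for the $\Mone$-topology, and
\begin{equation}\label{fd}
(\epsilon^{1/\alpha}\bm X_{t/\epsilon})_{t\ge0}\overset{f.d.}{\longrightarrow}(R^a_t)_{t\ge0}\qquad\text{as }\epsilon\to0.
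\end{equation}
\item Under $(\mathrm C_a)$, the convergence \eqref{fd} holds for the $\Mone$-topology if and only if $p=1$. When $p=1$, we have $\theta=\alpha/2$ and $R^\theta$ has the law of $(Z^\alpha_t-\inf_{s\le t}Z^\alpha_s)_{t\ge0}$.
\end{enumerate}
\end{theorem}

Most of the convergence statements do not need the rate.

\begin{proposition}\label{norate}
Grant only Assumption \ref{A1}. Items (ii) and (iii) of Theorem \ref{main} remain true for $a<\theta$. They remain true for $a=\theta$ if $\mu$ has a moment of order larger than $3\theta$, or if its tail is regularly varying with index $-3\theta$.
\end{proposition}

The exponent $3\theta$ has a simple explanation. A particle emitted with a large velocity $v$ travels a distance of order $v^3$ before its velocity vanishes. From a point $x$, it then reaches a level $r\gg x$ before the next diffusive reflection with probability of order $(x/r)^\theta$. So an emission produces an excursion of height $r$ with probability of order $\EE[1\wedge(M_1^3/r)^\theta]$. Under $(\mathrm C_\theta)$, this expectation is carried by the event $M_1^3\ll r$, and the limit leaves the wall continuously. Under $(\mathrm C_a)$ with $a<\theta$, it is carried by $M_1^3\asymp r$, and the limit jumps.

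\subsection*{Comments and comparison with the literature}

For $p=1$, Theorem \ref{main} contains \cite[Theorem 3]{B} and requires nothing more on the force. Both moment assumptions of \cite{B} are replaced by the optimal condition $(\mathrm C_{\alpha/2})$, and the initial condition is arbitrary. It was expected in \cite{B} that the $\Mone$-convergence holds under the weaker moment assumption, and this is confirmed. It was also expected there that the limit changes when the tail of $\mu$ is regularly varying with the critical index $-(\beta+1)/2$. The theorem shows that it does not.

\medskip
For $\beta>2$, the wall which preserves the equilibrium $\Theta^\beta$ is given by $\mu(\dr v)\propto v\Theta^\beta(v)\dr v$. This law never satisfies the assumptions of \cite{B}. It satisfies $(\mathrm C_{\alpha-1})$, and $\alpha-1<\theta$, so that the limit is $R^{\alpha-1}$ for every $p\in(0,1]$.

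\medskip
The closest work after \cite{B} is that of B\'ethencourt and Fournier \cite{BF}, on the scattering equation in strongly convex domains of $\R^d$, $d\geq2$, with purely diffusive reflection. They found the dichotomy between continuous exit and exit by jumps, under a moment condition and an exact power tail respectively, and they proved it through the convergence of excursion measures. We follow this general strategy. They also predicted continuous exit in the critical case, and similar results for the Fokker-Planck equation. A related jump-type limit for walks with finite variance was obtained in \cite{IPP}.

\medskip
Cesbron \cite{C}, building on \cite{CMP}, studied the Maxwell condition for the scattering equation in a half-space, with $\alpha>1$ and the equilibrium wall law. He obtained a limiting equation along subsequences, without identifying the limit with its unique solution. Komorowski, Olla and Ryzhik \cite{KOR} considered an interface which reflects, transmits or absorbs, so that their limit is not continued after absorption. To our knowledge, for \eqref{free} neither the Maxwell condition nor the laws $\mu$ with heavy tails had been treated, and no converse such as (i) was known for these kinetic models.

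\medskip
The limiting objects belong to known families. Up to its first zero, $R^a$ started from a positive point is the \emph{ricocheted stable process} of Budd \cite{Budd}, further studied by Kyprianou, Pardo and Vidmar \cite{KPV}. Its extensions after this time are instances of the recurrent extensions of Rivero \cite{Riv} and Fitzsimmons \cite{Fitz}.

\medskip
We do not treat $\beta\ge5$ or higher dimensions. When $p<1$, we do not claim item (i) without the rate of Assumption \ref{A2}.

\subsection*{Informal PDE description of the result}

If $\mu$ has a density, the law $f_t$ of $(\bm X_t,\bm V_t)$ formally solves $\partial_tf+v\partial_xf=\frac12\partial_v^2f-\partial_v(\mathrm Ff)$ for $x>0$, with
\[
vf_t(0,v)=(1-p)\,vf_t(0,-v)+p\,\mu(v)\int_{-\infty}^0|u|f_t(0,u)\dr u\qquad\text{for }v>0.
\]
Let $\nu_\alpha(\dr z)=k_\alpha|z|^{-1-\alpha}\dr z$ be the L\'evy measure of $Z^\alpha$. By Proposition \ref{pde}, the law $\rho_t$ of $R^a_t$ is a weak solution in $(0,\infty)^2$ of
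\[
\partial_t\rho_t(x)=k_\alpha\int_0^\infty\big(\rho_t(y)-\rho_t(x)\big)\Big(\frac1{|x-y|^{1+\alpha}}+\frac{1-p}{(x+y)^{1+\alpha}}\Big)\dr y-\frac{pk_\alpha}{\alpha x^\alpha}\rho_t(x)+c\,\frac{t^{a/\alpha-1}}{x^{1+a}},
\]
where $c>0$ if $a<\theta$ and $c=0$ if $a=\theta$.

\subsection*{Plan of the paper and sketch of the proof}

The proof in \cite{B} compares $\bm X$ with the free process reflected at its infimum. This is not available when $p<1$ or when the limit jumps from the wall. Instead, we cut the path at the diffusive reflections and study the law of one piece, which we call a cycle. As in \cite{B}, we observe the free process at the zeros of its velocity, which gives a L\'evy process.

\medskip
Section \ref{s:prelim} gathers what we need on the free process, and Section \ref{s:limit} builds the limits. In Section \ref{s:main}, the main point is Lemma \ref{ratio}: conditionally on reaching a high level, the killed L\'evy process forgets its starting point. From this, we describe the subsequential limits of the rescaled law of a cycle, with no regularity assumption on $\mu$. The direct part of the theorem follows by concatenating cycles. For the converse, we recover the tail of $\mu$ from the limit of the marginals. The hitting estimates, which are the source of Assumption \ref{A2}, are postponed to Subsection \ref{ss:exit}.

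\section{Preliminaries}\label{s:prelim}

The letters $c,C$ denote positive constants which may change from line to line, and $M$ is a random variable of law $\mu$. We write $r=\epsilon^{-1/\alpha}$ and, for a path $w$, we set $w^r(t)=r^{-1}w(r^\alpha t)$.

\subsection{Well-posedness and unfolding}\label{ss:wp}

Between two visits to the wall, \eqref{refl} is a Lipschitz O.D.E. with a continuous forcing. It thus has a unique solution up to $\lim_nt_n$, and the following description shows that this limit is infinite.

\medskip
Started from any other point, the free process never visits $(0,0)$. This is due to McKean \cite{McK} when $\mathrm F=0$, and follows in general from the Girsanov theorem. Hence the zeros of $X$ are isolated, and $X$ changes sign at each of them. We will see in Subsection \ref{ss:free} that there are infinitely many. Let $N$ be independent of $B$, with $\PP(N=n)=pq^{n-1}$ for $n\geq1$, and let $\zeta$ be the $N$-th positive zero of $X$. Since $\mathrm F$ is odd, $(|X|,\mathrm{sgn}(X)V)$ solves \eqref{refl} with specular reflections only, for the Brownian motion $\int\mathrm{sgn}(X_s)\dr B_s$. So, up to its first diffusive reflection, $\bm X$ has the law of $(|X_t|)_{t\le\zeta}$.

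\medskip
A \emph{cycle} is the path $(X_t)_{t\le\zeta}$ when $(X_0,V_0)=(0,\pm M)$, the sign being uniform and independent. We define $\bm Y$ by running $X$ from $(x_0,v_0)$ up to $\zeta$, and then appending i.i.d. cycles. Their durations are positive and identically distributed, so that $\bm Y$ is defined on $\R_+$. By construction, $|\bm Y|$ has the law of $\bm X$.

\subsection{$\Mone$-topology and excursions}

Let $\cE$ be the set of pairs $(w,\zeta)$, where $\zeta\in(0,\infty)$ and $w:\R_+\to\R$ is c\`adl\`ag and vanishes on $[\zeta,\infty)$. With the convention $w(0-)=0$, the completed graph
\[
\{(t,z):\ t\in[0,\zeta],\ z\in[w(t-),w(t)]\}
\]
is an arc from $(0,0)$ to $(\zeta,0)$. We let $d(w,w')$ be the infimum of the uniform distances between continuous monotone parametrizations of the two arcs, the plane carrying the maximum norm. This makes $\cE$ a separable metric space. We set
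\[
H(w)=\sup|w|\qquad\text{and}\qquad T_\delta(w)=\inf\{t\ge0:\ |w(t)|>\delta\},
\]
so that $\{T_\delta<\infty\}=\{H>\delta\}$. The maps $H$ and $\zeta$ are $1$-Lipschitz.

\medskip
The same distance between graphs over a fixed time interval defines the $\Mone$-topology, for which we refer to \cite[Chapters 12 and 13]{W}. It is weaker than the uniform and $\mathrm J_1$ topologies. It implies convergence at continuity points of the limit, and convergence of the infimum between two such points. In particular, for $g$ bounded and continuous on $\R_+$, the map
\begin{equation}\label{Gg}
G_g(w)=\int_0^\zeta e^{-t}g(|w(t)|)\dr t
\end{equation}
is continuous on $\cE$, and $|G_g|\le\|g\|_\infty(\zeta\wedge1)$.

\subsection{The free process}\label{ss:free}

Start the free process from $(x,0)$. Let $\gamma$ be the inverse local time of $V$ at $0$, normalized by $\EE[\gamma_1]=1$, and set $Z_s=X_{\gamma_s}$. Then $(\gamma,Z)$ is a pure jump L\'evy process of finite variation, and $Z$ is symmetric with an infinite L\'evy measure $\nu$. We use two results from \cite[Sections 4.6 and 5.2]{B}, which only require Assumption \ref{A1}. First, as $r\to\infty$,
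\begin{equation}\label{J1}
\big(r^{-\alpha}\gamma_{r^\alpha s},\ r^{-1}(Z_{r^\alpha s}-x)\big)_{s\ge0}\longrightarrow(s,Z^\alpha_s)_{s\ge0}\quad\text{in law for the $\mathrm J_1$-topology}.
\end{equation}
Second, the renewal function $\mathcal V$ of the ladder height process of $Z$ satisfies
\begin{equation}\label{renewal}
\mathcal V(y)\sim cy^{\alpha/2}\quad\text{as }y\to\infty.
\end{equation}
Write $\bar\nu(z)=\nu((z,\infty))$, and similarly $\bar\nu_\alpha$. By \eqref{J1}, we have $\bar\nu(z)\sim\bar\nu_\alpha(z)$ at infinity.

\medskip
On each interval $[\gamma_{s-},\gamma_s]$, the path $X$ is strictly monotone and goes from $Z_{s-}$ to $Z_s$. If $x\ne0$, neither $Z_s$ nor $Z_{s-}$ ever vanishes, so the zeros of $X$ correspond one to one to the jumps of $Z$ across $0$. Since $Z$ oscillates and $V$ is recurrent, $X$ has infinitely many zeros, whatever its starting point.

\medskip
We also use the scale function $\sca(v)=\int_0^v\Theta^{-\beta}(u)\dr u\sim v^{\beta+1}/(\beta+1)$. The process $\sca(V)$ is a time-changed Brownian motion $W$, and in the clock of $W$ the position is $\int\phi(W_t)\dr t$, where $\phi(\sca(v))=v\Theta^{2\beta}(v)$. We have
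\begin{equation}\label{phi}
0<\phi(y)\le Cy^{1/\alpha-2}\ \text{ for }y>0,\qquad\phi(y)\sim c_\phi\, y^{1/\alpha-2}\ \text{ as }y\to\infty.
\end{equation}

\begin{lemma}\label{brake}
Start the free process from $(0,v)$ with $v>0$. Let $S$ be the first zero of $V$, and set $\xi_v=X_S$. Then $\xi_v$ has unbounded support, and
\[
\EE[S]\le C(1+v^2),\qquad\EE[\xi_v^b]\le C_b(1+v^3)^b\quad\text{for }b\in(0,\alpha).
\]
As $v\to\infty$, $v^{-3}\xi_v$ converges in law to $\chi=c_0/\bm\Gamma_\alpha$, where $c_0>0$ and $\bm\Gamma_\alpha$ has the Gamma law with shape parameter $\alpha$.
\end{lemma}

\begin{proof}
The Green function of $V$ gives $\EE[S]=2\int_0^\infty\sca(u\wedge v)\Theta^\beta(u)\dr u\le C(1+v^2)$. Next, $\xi_v$ is the integral of $\phi(W_t)$ up to the first zero of $W$, with $W_0=\sca(v)$. Its support is unbounded, because $W$ can stay for any given time in a compact subset of $(0,\infty)$. By scaling, $\xi_v$ has the law of $\sca(v)^2\int_0^{\sigma}\phi(\sca(v)W_t)\dr t$, where now $W_0=1$ and $\sigma$ is the first zero of $W$. The variable $\int_0^\sigma W_t^{1/\alpha-2}\dr t$ is the hitting time of $0$ by a Bessel process of index $-\alpha$, so it is distributed as a multiple of $1/\bm\Gamma_\alpha$; see also \cite[Section 4.6]{B}. We conclude by \eqref{phi} and dominated convergence, since $\sca(v)^{1/\alpha}\sim cv^3$.
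\end{proof}

\begin{lemma}\label{rate}
If $|v|\Theta(v)=1+O(|v|^{-\kappa})$, there is $\kappa_1>0$ such that $\bar\nu(z)=\bar\nu_\alpha(z)+O(z^{-\alpha-\kappa_1})$ at infinity.
\end{lemma}

\begin{proof}
Let $\nn_B$ be the It\^o measure of positive Brownian excursions $\varepsilon$. Set $J=\int\phi(\varepsilon_t)\dr t$ and $J_b=\int\varepsilon_t^{1/b-2}\dr t$. Up to a constant, $\bar\nu(z)=\nn_B(J>z)$. By Biane and Yor \cite{BY}, $\nn_B(J_b>z)=c_bz^{-b}$ with $c_b\in(0,\infty)$, for $b\in(0,2)$.

The rate on $\Theta$ gives a polynomial rate in \eqref{phi}. So there is $\alpha'\in(\alpha,2)$ such that $|\phi(y)-c_\phi y^{1/\alpha-2}|\le Cy^{1/\alpha'-2}$ for all $y>0$, whence $|J-c_\phi J_\alpha|\le CJ_{\alpha'}$. Choose $\varrho>0$ with $\alpha'(1-\varrho)>\alpha$. Then $\nn_B(J>z)$ lies between
\[
\nn_B(c_\phi J_\alpha>z+z^{1-\varrho})-\nn_B(CJ_{\alpha'}>z^{1-\varrho})\quad\text{and}\quad\nn_B(c_\phi J_\alpha>z-z^{1-\varrho})+\nn_B(CJ_{\alpha'}>z^{1-\varrho}).
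\]
Both bounds equal $cz^{-\alpha}+O(z^{-\alpha-\varrho}+z^{-\alpha'(1-\varrho)})$. The leading constant is identified by $\bar\nu\sim\bar\nu_\alpha$.
\end{proof}

\section{The limiting processes}\label{s:limit}

\subsection{Killing at a change of sign}

For $x\neq0$, let $\hat Z$ be the process $Z$, started from $x$ and set to $0$ from the time $\hat\zeta$ of its $N$-th change of sign. Let $\Q_x$ be the law on $\cE$ of the process obtained in the same way from $x+Z^\alpha$. In both cases, each change of sign kills with probability $p$, so that these processes are strong Markov. For a measure $j$ on $(0,\infty)$, we write $\Q_j=\frac12\int j(\dr x)(\Q_x+\Q_{-x})$.

\medskip
The process $Z^\alpha$ oscillates, enters both half-lines immediately and does not creep; see \cite[Chapters VI and VIII]{Ber}. Thus, for fixed $x\ne0$ and $\delta>0$, the following holds almost surely.
\begin{itemize}
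\item[$(\star)$] The first $N$ changes of sign of $x+Z^\alpha$ occur by jumps, and $|x+Z^\alpha|$ is bounded away from $0$ up to and including the last one. If $|x|\ge\delta$, the process leaves $[-\delta,\delta]$ immediately. Otherwise, it stays in a compact subset of $(-\delta,\delta)$ until it jumps out of $[-\delta,\delta]$.
\end{itemize}
In particular, for $f$ bounded and continuous, the function
\[
K_\delta f(x)=\Q_x\big(f(|w(T_\delta)|);H>\delta\big)
\]
is continuous on $(0,\infty)$. We set $h(x)=K_11(x)=\Q_x(H>1)$. For $\hat Z$ started from $x>0$, we set
\[
u(x,r)=\PP_x(T_r<\infty),\qquad\varpi_{x,r}=\text{law of }|\hat Z_{T_r}|/r\text{ given }T_r<\infty.
\]
The next comparison is the usual starting point of boundary Harnack inequalities for jump processes, as in \cite{Bog}.

\begin{lemma}\label{jump}
For all $r\ge1$, $0<x\le r$ and $y\ge1$,
\[
\EE_x[T_r\wedge\hat\zeta]\le Cr^\alpha u(x,r)\qquad\text{and}\qquad\varpi_{x,r}((y,\infty))\le Cy^{-\alpha}.
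\]
The same bounds hold for the killed stable process, for all $r>0$.
\end{lemma}

\begin{proof}
A jump larger than $r$, directed away from $0$, makes $|\hat Z|$ exceed $r$ without killing it. So the compensation formula gives $\bar\nu(r)\EE_x[T_r\wedge\hat\zeta]\le u(x,r)$. For $y\ge2$, landing beyond $yr$ at time $T_r$ requires a jump larger than $yr/2$, so that
\[
\PP_x(T_r<\infty,\ |\hat Z_{T_r}|>yr)\le2\bar\nu(yr/2)\,\EE_x[T_r\wedge\hat\zeta].
\]
It remains to use that $\bar\nu(z)\asymp z^{-\alpha}$ for $z\ge1$. The stable case is identical.
\end{proof}

For $f$ defined on $(0,\infty)$, set $\tilde f(y)=f(y)\bm1_{\{y>0\}}+qf(-y)\bm1_{\{y<0\}}$. With $0$ as a cemetery point, the generator of $|\hat Z|$ is
\[
\cL f(x)=\int_0^\infty\big[\tilde f(x+z)+\tilde f(x-z)-2f(x)\big]\nu(\dr z).
\]
That of $|w|$ under $\Q_x$ is the operator $\cL_\alpha$ obtained by replacing $\nu$ with $\nu_\alpha$. For $b\in[0,\alpha)$, we have $\cL_\alpha x^b=\psi(b)x^{b-\alpha}$, where
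\begin{equation}\label{psi}
\psi(b)=\frac{\sigma_\alpha}\pi\,\Gamma(1+b)\Gamma(\alpha-b)\Big[q\sin\frac{\pi\alpha}2-\sin\pi\Big(\frac\alpha2-b\Big)\Big].
\end{equation}
Here the second term is the classical fractional Laplacian of $x_+^b$, and the first one is the Beta integral $qk_\alpha\int_0^\infty y^b(1+y)^{-1-\alpha}\dr y$. By \cite[Proposition 11]{Budd}, see also \cite[Section 4]{KPV}, $\log|w|$ is a time change of a killed L\'evy process with Laplace exponent $\psi$. The function $\psi$ is convex, $\psi(0)<0$, and $\psi(\theta)=0$ by \eqref{theta}. Hence $\psi<0$ on $[0,\theta)$, $\psi>0$ on $(\theta,\alpha)$ and $0<\psi'(\theta)<\infty$.

\begin{lemma}\label{cramer}
There are $c_*>0$ and a probability measure $\varpi$ on $[1,\infty)$ such that, for $f$ bounded and continuous,
\[
x^{-\theta}K_1f(x)\longrightarrow c_*\varpi(f)\qquad\text{as }x\to0.
\]
Moreover, $c(1\wedge x^\theta)\le h(x)\le1\wedge x^\theta$ and $\varpi((y,\infty))\le Cy^{-\alpha}$.
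\end{lemma}

\begin{proof}
The Esscher transform of parameter $\theta$ turns the above killed L\'evy process into an unkilled, non-lattice one with mean $\psi'(\theta)$. If $O_t$ is its overshoot above $t$, then for $x\le1$,
\[
K_1f(x)=x^\theta\,\EE\big[e^{-\theta O_t}f(e^{O_t})\big],\qquad t=\log(1/x).
\]
The ladder heights have finite mean, so $O_t$ converges in law as $t\to\infty$ by the renewal theorem \cite{BHS}. This gives the limit and the bounds on $h$. The tail bound follows from Lemma \ref{jump}.
\end{proof}

\subsection{The excursion measures}

Set $\varpi_\delta(f)=\delta^{-\theta}\int f(\delta y)\varpi(\dr y)$. By scaling, $\varpi_\delta(f)=\lim_{x\to0}K_\delta f(x)/(c_*x^\theta)$. The strong Markov property gives $K_{\delta'}=K_\delta K_{\delta'}$ for $\delta<\delta'$, whence
\begin{equation}\label{consistent}
\varpi_\delta(K_{\delta'}f)=\varpi_{\delta'}(f).
\end{equation}
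The following measure is a signed version of the one in \cite{Riv,Fitz}. We build it directly, in the form we need.

\begin{lemma}\label{nstar}
There is a unique measure $\nn_*$ on $\cE$, carried by the paths which do not vanish on $(0,\zeta)$, such that for each $\delta>0$ the image of $\nn_*(\,\cdot\,;H>\delta)$ by $w\mapsto w(T_\delta+\cdot)$ is $\Q_{\varpi_\delta}$. It satisfies
\[
\nn_*(H>\delta)=\delta^{-\theta},\qquad\nn_*(w(0)\ne0)=0,\qquad\nn_*(T_\delta\wedge\zeta)\le C\delta^{\alpha-\theta}.
\]
\end{lemma}

\begin{proof}
Let $\delta_k=2^{-k}$ and fix $l\in\mathbb Z$. By \eqref{consistent}, the finite measures $\Q_{\varpi_{\delta_k}}(\,\cdot\,;\delta_l<H\le\delta_{l-1})$, $k\ge l$, form a projective system under the shifts. Kolmogorov's theorem provides a measure on sequences $(w_k)_{k\ge l}$ with these marginals and with $w_k=w_{k+1}(T_{\delta_k}+\cdot)$. By Lemma \ref{jump},
\begin{equation}\label{sumT}
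\Q_{\varpi_{\delta_{k+1}}}(T_{\delta_k}\wedge\zeta)\le C\delta_k^{\alpha-\theta},
\end{equation}
so the durations $T_{\delta_k}(w_{k+1})$ are a.e. summable. The part of $w_{k+1}$ before $T_{\delta_k}$ is bounded by $\delta_k$. We can therefore place all these parts end to end, in front of $w_l$, and obtain $w\in\cE$ with $w(T_{\delta_k}+\cdot)=w_k$. Summing the resulting measures over $l$ defines $\nn_*$. The required property holds for dyadic $\delta$, and then for all $\delta$ by \eqref{consistent}.

The last bound follows by summing \eqref{sumT}. For $\delta<y$, we have $\nn_*(|w(0)|>y)\le\varpi_\delta((y,\infty))\le C\delta^{\alpha-\theta}y^{-\alpha}$, which vanishes as $\delta\to0$. Uniqueness holds because $T_\delta\to0$, so that $w$ is the limit of its shifts.
\end{proof}

Consider now a measure of the form
\begin{equation}\label{gen}
\nn=\lambda\nn_*+\Q_j,\qquad\lambda\ge0,\quad j(h)<\infty.
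\end{equation}
By Lemmas \ref{jump}, \ref{cramer} and \ref{nstar}, it satisfies, for $\delta\le1$,
\begin{equation}\label{timen}
\nn(H>\delta)\le C\delta^{-\theta}\qquad\text{and}\qquad\nn(T_\delta\wedge\zeta)\le C\delta^{\alpha-\theta}.
\end{equation}
In particular, $\nn(\zeta\wedge1)<\infty$. If $\nn$ is infinite, take a Poisson point process $(s_i,w_i)$ with intensity $\dr s\otimes\nn$, and the strictly increasing subordinator $\Sigma_s=\sum_{s_i\le s}\zeta(w_i)$. Define the c\`adl\`ag process $Y(\nn)$ by
\[
Y_t(\nn)=w_i(t-\Sigma_{s_i-})\ \text{ if }t\in[\Sigma_{s_i-},\Sigma_{s_i}),\qquad Y_t(\nn)=0\ \text{ otherwise}.
\]
Its law does not change if $\nn$ is multiplied by a constant. We finally set
\[
Y^a=Y(\nn_a),\qquad\text{where }\nn_\theta=\nn_*\ \text{ and }\ \nn_a=\Q_{x^{-1-a}\dr x}\ \text{ for }a\in(0,\theta).
\]
The map $w\mapsto w^r$ sends $\nn_a$ to $r^{-a}\nn_a$, so $Y^a$ is self-similar. The probability that it jumps at a time $t>0$ thus does not depend on $t$, and must be zero.

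\begin{lemma}\label{dynkin}
Let $\nn$ be as in \eqref{gen}. For $f\in C^\infty_c((0,\infty))$ and $s>0$,
\[
\nn\Big(\int_0^\zeta e^{-st}(sf-\cL_\alpha f)(|w(t)|)\dr t\Big)=j(f).
\]
\end{lemma}

\begin{proof}
The function $\cL_\alpha f$ extends to a bounded continuous function on $\R_+$. Under $\Q_{\pm x}$, the expectation of the integral is $f(x)$ by Dynkin's formula. Under $\nn_*$, the part of the integral before $T_\delta$ contributes at most $C\nn_*(T_\delta\wedge\zeta)$. By Dynkin's formula again, the part after $T_\delta$ contributes at most $\varpi_\delta(|f|)$. Both terms are $O(\delta^{\alpha-\theta})$, and we let $\delta\to0$.
\end{proof}

\section{The reflected process with Maxwell boundary condition}\label{s:main}

\subsection{Starting far from the wall}

Start the free process from $(rx,0)$, with $x\ne0$. Let $\Q^r_x$ be the law on $\cE$ of the rescaled path $X^r$, killed at time $r^{-\alpha}\zeta$. Define $K^r_\delta f(x)$ as $K_\delta f(x)$, with $\hat Z^r$ in place of the killed stable process. Thus $K^r_\delta1(x)=u(rx,r\delta)$.

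\begin{lemma}\label{far}
If $r\to\infty$ and $x_r\to x\ne0$, then $\Q^r_{x_r}\to\Q_x$ weakly. Moreover, $K^r_\delta f(x_r)\to K_\delta f(x)$ for all $\delta>0$ and all bounded continuous $f$.
\end{lemma}

\begin{proof}
By Skorokhod's theorem, we may assume that \eqref{J1} holds almost surely, with the same $N$ for all $r$. After time changes converging to the identity, $Z^r$ converges locally uniformly to $x+Z^\alpha$. By $(\star)$, for large $r$, their first $N$ changes of sign occur at the same times. So the killed processes converge uniformly after these time changes, and hence in $\cE$. By $(\star)$ again, the event $\{H>\delta\}$ and the position at $T_\delta$ converge. This proves the second claim.

The killed path $X^r$ is obtained from $\hat Z^r$ by replacing each jump with a strictly monotone arc, the last arc being stopped at $0$. Matching the points of equal height on each jump and on the corresponding arc shows that their distance in $\cE$ is at most $r^{-\alpha}\sup_{s\le\hat\zeta}|\gamma_s-s|$. This tends to $0$ in probability by \eqref{J1}.
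\end{proof}

\subsection{Starting close to the wall}

We first show that a process which reaches a high level forgets where it started.

\begin{lemma}\label{ratio}
If $r\to\infty$ and $0<x_r=o(r)$, then $\varpi_{x_r,r}\to\varpi$ weakly.
\end{lemma}

\begin{proof}
Fix $A>1$ and a bounded continuous $f$. The strong Markov property at $T_{r/A}$ gives
\[
\varpi_{x_r,r}(f)=\frac{\int\varpi_{x_r,r/A}(\dr y)\,K^r_1f(y/A)}{\int\varpi_{x_r,r/A}(\dr y)\,K^r_11(y/A)}.
\]
By Lemma \ref{jump}, any subsequence has a further subsequence along which $\varpi_{x_r,r/A}$ converges to a probability measure $\varpi'$ on $[1,\infty)$. Moreover, $\varpi'((y,\infty))\le Cy^{-\alpha}$, where $C$ does not depend on $A$. Set $k_f(z)=z^{-\theta}K_1f(z)$. By Lemma \ref{far}, along this subsequence,
\[
\varpi_{x_r,r}(f)\longrightarrow\frac{\int\varpi'(\dr y)\,y^\theta k_f(y/A)}{\int\varpi'(\dr y)\,y^\theta k_1(y/A)}.
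\]
By Lemma \ref{cramer}, $k_f$ is bounded and tends to $c_*\varpi(f)$ at $0$. The measures $y^\theta\varpi'(\dr y)$ have mass at least $1$ and, since $\theta<\alpha$, uniformly bounded mass and uniformly small tails. Hence the last ratio tends to $\varpi(f)$ as $A\to\infty$, uniformly over all possible $\varpi'$. Since $A$ is arbitrary, the result follows.
\end{proof}

The next lemma is proved in Subsection \ref{ss:exit}.

\begin{lemma}\label{hit}
Fix $0<\theta_-<\theta<\theta_+<\alpha$. There is $x_1\ge1$ such that, for all $r\ge1$,
\[
u(x,r)\le C\Big(\frac{1+x}r\Big)^{\theta_-}\ \text{ for }x>0,\qquad u(x,r)\ge c\Big(1\wedge\frac xr\Big)^{\theta_+}\ \text{ for }x\ge x_1.
\]
Under Assumption \ref{A2}, these bounds also hold with $\theta_-=\theta_+=\theta$.
\end{lemma}

From now on, $\theta_\pm$ are any exponents allowed by this lemma. Consider a cycle, with initial speed $M$, height $H$ and duration $\zeta$. Let $S$ be the first zero of its velocity and $\xi=|X_S|$. We define $\gamma$ and $\hat Z$ from the process shifted by $S$. By monotonicity of $X$ between zeros of $V$, we have $H=\sup|\hat Z|$, so that
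\[
U(r):=\PP(H>r)=\EE[u(\xi,r)].
\]
We denote by $\nn^r$, $\omega_r$ and $\eta_r$ the laws of the rescaled cycle, of $M^3/r$ and of $\xi/r$, each divided by $U(r)$. We also define the rescaled time
\[
\tau_\delta=r^{-\alpha}\big(S+\gamma_{T_{\delta r}(\hat Z)}\big)\ \text{ if }H>\delta r,\qquad\tau_\delta=r^{-\alpha}\zeta\ \text{ otherwise},
\]
and we write $\nn^r(\tau_\delta\wedge1)=\EE[\tau_\delta\wedge1]/U(r)$. Under $\nn^r$, the symbols $H$ and $\zeta$ refer to the rescaled cycle. Finally, set $I_b(r)=\EE[1\wedge((1+M^3)/r)^b]$.

\begin{lemma}\label{cycle}
(i) For $r\ge1$, we have $cI_{\theta_+}(r)\le U(r)\le CI_{\theta_-}(r)$. If $\delta\le1$ and $\delta r\ge x_1$, then
\[
U(\delta r)\le C\delta^{-\theta_+}U(r)\qquad\text{and}\qquad\omega_r((\delta,\infty))\le C\delta^{-\theta_+}.
\]
(ii) For fixed $\delta\le1$ and $A\ge1$, with $C$ independent of both, we have as $r\to\infty$
\[
\nn^r(\tau_\delta\wedge1)\le C\delta^{\alpha-\theta_+}+\omega_r((A,\infty))+o(1).
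\]
\end{lemma}

\begin{proof}
(i) The upper bound follows from Lemmas \ref{hit} and \ref{brake}, conditionally on $M$. By Lemma \ref{brake}, there is $v_1$ such that $\PP(\xi_v\ge cv^3\ge x_1)\ge1/2$ for $v\ge v_1$. Thus $U(r)\ge c\EE[1\wedge(M^3/r)^{\theta_+};M\ge v_1]$. Also $U(r)\ge cr^{-\theta_+}$, because $\PP(\xi\ge x_1)>0$. This gives the lower bound, and the bound on $\omega_r$ follows. The strong Markov property yields $U(r)\ge U(\delta r)\inf_{x\ge\delta r}u(x,r)\ge c\delta^{\theta_+}U(\delta r)$.

(ii) We have $r^\alpha\tau_\delta\le S+\gamma_{T_{\delta r}\wedge\hat\zeta}$. By Wald's identity, Lemma \ref{jump} and (i),
\[
\EE[\gamma_{T_{\delta r}\wedge\hat\zeta}]=\EE[T_{\delta r}\wedge\hat\zeta]\le C(\delta r)^\alpha U(\delta r)\le C\delta^{\alpha-\theta_+}r^\alpha U(r).
\]
On $\{M^3\le Ar\}$, the quantity $y=(1+M^3)/r$ lies in $[1/r,A+1]$. So Lemma \ref{brake} gives
\[
\EE[S\,|\,M]\le Cr^{2/3}y^{2/3}\le C_A\,r^{\max(2/3,\theta_+)}(1\wedge y^{\theta_+}).
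\]
Since $\max(2/3,\theta_+)<\alpha$, we get $r^{-\alpha}\EE[S;M^3\le Ar]=o(U(r))$. On $\{M^3>Ar\}$, we bound $\tau_\delta\wedge1$ by $1$.
\end{proof}

\subsection{Convergence of the cycles}

We say that a sequence $r\to\infty$ is \emph{regular}, with limit $\omega$, if $\omega$ is a measure on $(0,\infty)$ such that $\omega_r(g)\to\omega(g)$ for every bounded continuous $g$ vanishing near $0$. By Lemma \ref{cycle}-(i), every sequence has a regular subsequence as soon as
\begin{equation}\label{tight}
\lim_{A\to\infty}\limsup_{r\to\infty}\omega_r((A,\infty))=0.
\end{equation}
Along a regular sequence, Lemma \ref{cycle}-(ii) gives
\begin{equation}\label{timer}
\limsup_r\,\nn^r(\tau_\delta\wedge1)\le C\delta^{\alpha-\theta_+}.
\end{equation}

\begin{proposition}\label{conv}
Consider a regular sequence with limit $\omega$, and define $j(f)=\int\omega(\dr x)\EE[f(x\chi)]$. Then $j(h)\le1$. Set
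\[
\lambda=1-j(h)\qquad\text{and}\qquad\nn=\lambda\nn_*+\Q_j.
\]
Along this sequence, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\delta>0$ and $\nn(H=\delta)=0$, then $\nn^r(\,\cdot\,;H>\delta)\to\nn(\,\cdot\,;H>\delta)$ weakly on $\cE$.
\item If $G$ is continuous on $\cE$ and $|G|\le C(\zeta\wedge1)$, then $\nn^r(G)\to\nn(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1:} We show that $\eta_r\to j$ weakly on $(\delta,\infty)$ for each $\delta>0$. Note that $j$ has no atom. Let $g\ge0$ be bounded, continuous and zero on $[0,\delta]$. By Lemma \ref{brake}, $\EE[g(\xi/r)\,|\,M^3=rx]$ converges to $\EE[g(x\chi)]$, locally uniformly in $x>0$. So, if $\delta'\le1/2$ is not an atom of $\omega$,
\[
U(r)^{-1}\EE[g(\xi/r);M^3>\delta'r]\longrightarrow\int_{(\delta',\infty)}\omega(\dr x)\EE[g(x\chi)].
\]
Take $b\in(\theta_+,\alpha)$. By Markov's inequality and Lemmas \ref{brake} and \ref{cycle}, for $r\ge1/\delta'$,
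\[
\PP(\xi>\delta r,\ M^3\le\delta'r)\le C\delta^{-b}\,\EE\Big[\Big(\frac{1+M^3}r\Big)^b;M^3\le\delta'r\Big]\le C\delta^{-b}(\delta')^{b-\theta_+}U(r).
\]
We conclude by letting $\delta'\to0$.

\step2 Fix $\delta\le1$. We show that, for $f$ bounded and continuous,
\begin{equation}\label{entrance}
m^r_\delta(f):=\eta_r(K^r_\delta f)\longrightarrow m_\delta(f):=\lambda\varpi_\delta(f)+j(K_\delta f).
\end{equation}
The total mass of $m^r_\delta$ is $U(\delta r)/U(r)$, which is bounded, and equals $1$ if $\delta=1$. By Step 1 and Lemma \ref{far}, for each $\delta'>0$,
\begin{equation}\label{outer}
\int_{(\delta',\infty)}\eta_r(\dr x)K^r_\delta f(x)\longrightarrow\int_{(\delta',\infty)}j(\dr x)K_\delta f(x).
\end{equation}
It follows that $j(K_\delta1)<\infty$ and $j(h)\le1$. Weak convergence of finite measures is metrizable. So we can find $\delta'_r\to0$ such that the left-hand side of \eqref{outer}, with $\delta'=\delta'_r$, tends to $j(K_\delta f)$ for all $f$, and such that the same holds at level $1$.

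Let $b^r_\delta$ be the remaining part of $m^r_\delta$, that is, $b^r_\delta(f)=\int_{(0,\delta'_r]}\eta_r(\dr x)K^r_\delta f(x)$, and define $b^r_1$ likewise. Then $b^r_1(1)\to1-j(h)=\lambda$. Up to the dilation by $\delta$ and to its mass, $b^r_\delta$ is a mixture of the laws $\varpi_{x,\delta r}$ with $x\le\delta'_rr$. By Lemma \ref{ratio}, $b^r_\delta/b^r_\delta(1)$ converges weakly to $\delta^\theta\varpi_\delta$. The strong Markov property, Lemma \ref{far} and \eqref{consistent} now give
\[
b^r_1(1)=b^r_\delta(K^r_11)=b^r_\delta(1)\big(\delta^\theta\varpi_\delta(h)+o(1)\big)=b^r_\delta(1)\big(\delta^\theta+o(1)\big).
\]
Hence $b^r_\delta(1)\to\lambda\delta^{-\theta}$ and $b^r_\delta\to\lambda\varpi_\delta$. (If $b^r_\delta$ vanishes along a subsequence, then so does $b^r_1$, and $\lambda=0$.) This proves \eqref{entrance}.

\step3 Let $G$ be bounded and Lipschitz on $\cE$, and zero on $\{H\le\delta\}$. Fix $\delta'<\delta\wedge1$. On $\{H>\delta'\}$, let $w'=w(\tau_{\delta'}+\cdot)$ be the rescaled cycle shifted by $\tau_{\delta'}$. It has the same height as $w$. Before $\tau_{\delta'}$, the path $w$ stays in $[-\delta',\delta']$ and then moves monotonically to $w'(0)$. We match the first part with the origin and with the bottom of the initial vertical segment of $w'$, and the second part with the rest of this segment. This gives $d(w,w')\le\delta'+\tau_{\delta'}$.

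The velocity vanishes at time $\tau_{\delta'}$, and the law of a cycle is symmetric. By the strong Markov property, the image of $\nn^r(\,\cdot\,;H>\delta')$ by this shift is $\Q^r_{m^r_{\delta'}}:=\frac12\int m^r_{\delta'}(\dr y)(\Q^r_y+\Q^r_{-y})$. Therefore
\[
\big|\nn^r(G)-\Q^r_{m^r_{\delta'}}(G)\big|\le C\big(\delta'\,\nn^r(H>\delta)+\nn^r(\tau_{\delta'}\wedge1)\big).
\]
In the same way, $|\nn(G)-\Q_{m_{\delta'}}(G)|\le C(\delta'\nn(H>\delta)+\nn(T_{\delta'}\wedge\zeta))$. By \eqref{entrance} and Lemma \ref{far}, we have $\Q^r_{m^r_{\delta'}}(G)\to\Q_{m_{\delta'}}(G)$. Letting $\delta'\to0$ and using \eqref{timen} and \eqref{timer}, we get $\nn^r(G)\to\nn(G)$.

Since $H$ is Lipschitz, (i) follows from the portmanteau theorem. Item (ii) follows from (i), \eqref{timen} and \eqref{timer}, because $\tau_\delta=\zeta$ on $\{H\le\delta\}$ under $\nn^r$.
\end{proof}

\subsection{Concatenation of the cycles}

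The next statement is an $\Mone$ version of a known principle; see Lambert and Simatos \cite{LS} and Yano \cite{Y}.

\begin{proposition}\label{glue}
In the setting of Proposition \ref{conv}, assume that $\nn$ is infinite. Then $\bm Y^r\to Y(\nn)$ in law for the $\Mone$-topology along the sequence. If $p=1$, then also $|\bm Y^r|\to|Y(\nn)|$ in this sense.
\end{proposition}

\begin{proof}
Fix $\delta<1$ with $\nn(H=\delta)=0$. Let $\bm Y^{r,\delta}$ be obtained from $\bm Y^r$ by setting to $0$ the initial piece and all the cycles of height at most $\delta$, without changing the clock. Define $Y^\delta(\nn)$ similarly. The initial piece has an a.s. finite height and duration which do not depend on $r$, so both vanish after rescaling.

Apart from this delay, $\bm Y^{r,\delta}$ is made of i.i.d. blocks. Each block is a gap followed by an independent cycle of law $\nn^r(\,\cdot\,|\,H>\delta)$. The length of a gap is a geometric sum, with Laplace transform
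\[
s\longmapsto\frac{\nn^r(H>\delta)}{\nn^r(H>\delta)+\nn^r(1-e^{-s\zeta};H\le\delta)}.
\]
The process $Y^\delta(\nn)$ has the same structure, with $\nn$ in place of $\nn^r$. By Proposition \ref{conv}, the gaps and the cycles converge in law, and we may assume that they all converge almost surely.

Since $\nn$ is infinite, the limiting gaps have positive length. So the completed graph of $Y^\delta(\nn)$ is the concatenation of horizontal segments and of the translated graphs of its excursions. Concatenating parametrizations, we see that the graphs over any fixed number of blocks converge. The end times of the blocks go to infinity, so $\bm Y^{r,\delta}\to Y^\delta(\nn)$ in the $\Mone$-topology.

Finally, $\sup|Y(\nn)-Y^\delta(\nn)|\le\delta$, and $\sup|\bm Y^r-\bm Y^{r,\delta}|\le\delta$ with probability tending to $1$. We let $\delta\to0$, using \cite[Theorem 3.2]{Bil}. If $p=1$, all cycles and excursions have constant sign. The map $w\mapsto|w|$ is $1$-Lipschitz on the set of such paths, so the same proof applies to $|\bm Y^r|$.
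\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main} and Proposition \ref{norate}]
\textit{Step 1:} We grant Assumption \ref{A2} and check that
\begin{equation}\label{equiv}
(\mathrm C_\theta)\quad\Longleftrightarrow\quad\PP(M^3>r)=o(U(r)).
\end{equation}
By Lemma \ref{cycle} with $\theta_\pm=\theta$, we have $U(r)\asymp I_\theta(r)\asymp r^{-\theta}\ell_\mu(r^{1/3})$. Moreover,
\[
(2^{3\theta}-1)v^{3\theta}\PP(M>2v)\le\ell_\mu(2v)-\ell_\mu(v)\le(2^{3\theta}-1)v^{3\theta}\PP(M>v).
\]
So the monotone function $\ell_\mu$ is slowly varying if and only if $v^{3\theta}\PP(M>v)=o(\ell_\mu(v))$, which is \eqref{equiv}.

\step2 We show that, under the hypotheses of Theorem \ref{main}-(ii) or of Proposition \ref{norate}, every sequence has a regular subsequence for which $\nn$ is a positive multiple of $\nn_a$.

Suppose first that $\PP(M^3>r)=o(U(r))$. By Step 1, this covers $(\mathrm C_\theta)$ under Assumption \ref{A2}. It also covers the case where $\mu$ has a moment of order $3\theta_+$, since $U(r)\ge cr^{-\theta_+}$. For $\delta\le1$, Lemma \ref{cycle} gives $\omega_r((\delta,\infty))\le C\delta^{-\theta_+}\PP(M^3>\delta r)/U(\delta r)\to0$. Hence $\omega=0$ and $\nn=\nn_*$.

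Suppose next that $r\mapsto\PP(M^3>r)$ is regularly varying with index $-a$, where $a\in(0,\theta]$. We extract a subsequence along which the bounded quantity $\omega_r((1,\infty))$ converges to some $c_1\ge0$. It is regular, with $\omega((x,\infty))=c_1x^{-a}$ and $j((x,\infty))=c_1\EE[\chi^a]x^{-a}$. If $a=\theta$, then $j(h)\le1$ and Lemma \ref{cramer} force $c_1=0$, so that $\nn=\nn_*$.

If $a<\theta$, we choose $\theta_->a$. By \eqref{outer},
\[
\lambda=\lim_{\delta\to0}\lim_r\,U(r)^{-1}\EE[u(\xi,r);\xi\le\delta r].
\]
By Lemmas \ref{hit} and \ref{brake}, and then by Karamata's theorem, for fixed $\delta$ and large $r$,
\[
\EE[u(\xi,r);\xi\le\delta r]\le C\delta^{\theta_-}I_{\theta_-}(\delta r)\le C\delta^{\theta_-}\PP(M^3>\delta r)\le C\delta^{\theta_--a}U(r).
\]
Hence $\lambda=0$ and $j(h)=1$, so that $\nn$ is a positive multiple of $\nn_a$.

\step3 We prove (ii), (iii) and Proposition \ref{norate}. By Step 2 and Proposition \ref{glue}, $\bm Y^r\to Y^a$ in law for the $\Mone$-topology as $r\to\infty$. Since $Y^a$ has no fixed discontinuity, \eqref{fd} follows. If $p=1$, Proposition \ref{glue} also gives the $\Mone$-convergence of $\bm X^r$. The law of $R^\theta$ does not depend on $\mu$. Taking $\mu=\delta_1$ and $x_0=0$, we identify it with the limit $Z^\alpha-\inf Z^\alpha$ of \cite[Theorem 3]{B}.

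Let now $p<1$, and suppose that $|\bm Y^r|$ converges in law for the $\Mone$-topology. The pair $(\bm Y^r,|\bm Y^r|)$ is then tight. We may assume that, along a subsequence, it converges almost surely, and the limit must be $(Y^a,|Y^a|)$. With positive probability, $Y^a$ jumps across $0$. On this event, there are continuity points $s<t$ with $Y^a_sY^a_t<0$ and $\inf_{[s,t]}|Y^a|>0$. But $\bm Y^r$ is continuous, so $\inf_{[s,t]}|\bm Y^r|=0$ for large $r$. This is a contradiction.

\step4 It remains to prove the necessity in (i). Assume that $|\bm Y^r_1|$ converges in law in $\R_+$. Since $\bm Y^r_t=t^{1/\alpha}\bm Y_1^{rt^{1/\alpha}}$, so does $|\bm Y^r_t|$ for each $t>0$. Hence there is a probability measure $\Lambda$ on $\R_+$ such that $\EE\int_0^\infty e^{-t}g(|\bm Y^r_t|)\dr t\to\Lambda(g)$ for $g$ bounded and continuous. The initial piece is negligible, so summing over the cycles gives, with the notation \eqref{Gg},
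\begin{equation}\label{resolvent}
\frac{\nn^r(G_g)}{\nn^r(1-e^{-\zeta})}\longrightarrow\Lambda(g)\qquad\text{as }r\to\infty.
\end{equation}

We deduce \eqref{tight}. The denominator is at most $\nn^r(H>1)+\nn^r(\tau_1\wedge1)$, which is bounded by Lemma \ref{cycle}. Fix $y>0$, and choose $A$ such that $\PP(A\chi+\inf_{t\le3}Z^\alpha_t>y+1)>1/2$, with $\chi$ independent of $Z^\alpha$. Start the free process from $(0,v)$, with $v^3=Ar$. By Lemma \ref{brake}, $r^{-\alpha}S\to0$ and $\xi_v/r\to A\chi$ in law. By \eqref{J1}, for large $r$ and with probability at least $1/2$, the path $X^r$ is positive on $(0,2]$ and exceeds $y+1$ on $[1,2]$. By the comparison theorem for O.D.E.'s, the same is true for all larger $v$.

Take a continuous $g$ with $\bm1_{[y+1,\infty)}\le g\le\bm1_{[y,\infty)}$. We have just shown that $\nn^r(G_g)\ge c\,\omega_r((A,\infty))$ for large $r$. By \eqref{resolvent}, $\limsup_r\omega_r((A,\infty))\le C\Lambda([y,\infty))$, with $C$ independent of $y$. Letting $y\to\infty$ gives \eqref{tight}.

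\step5 We conclude. Take a regular sequence, let $\omega$, $j$, $\nn$ be as in Proposition \ref{conv}, and set $D=\nn(1-e^{-\zeta})\in(0,\infty)$. By \eqref{resolvent}, Proposition \ref{conv}-(ii) and Lemma \ref{dynkin},
\[
j(f)/D=\Lambda(f-\cL_\alpha f)\qquad\text{for all }f\in C^\infty_c((0,\infty)).
\]
So $j/D$ does not depend on the sequence. Since $\chi=c_0/\bm\Gamma_\alpha$, the measure $j$ has the density
\[
y\longmapsto\frac{c_0^\alpha}{\Gamma(\alpha)}\,y^{-1-\alpha}\int x^\alpha e^{-c_0x/y}\,\omega(\dr x).
\]
By injectivity of the Laplace transform, $\omega/D$ does not depend on the sequence either. Set $\Phi(x)=\omega((x,\infty))/D$ and $D(r)=U(r)\nn^r(1-e^{-\zeta})$. Every sequence has a regular subsequence, so at each continuity point $x$ of $\Phi$,
\[
\PP(M^3>rx)/D(r)\longrightarrow\Phi(x)\qquad\text{as }r\to\infty.
\]

If $\Phi\equiv0$, then $\PP(M^3>r)=o(U(r))$, because $D(r)\le CU(r)$. By \eqref{equiv}, $(\mathrm C_\theta)$ holds. Otherwise, pick a continuity point $x'$ with $\Phi(x')>0$. For almost every $x<x'$, the ratio $\PP(M^3>rx)/\PP(M^3>rx')$ has a limit in $(0,\infty)$. By \cite[Theorem 1.4.1]{BGT}, $r\mapsto\PP(M^3>r)$ is regularly varying with some index $-a$, and $\Phi(x)=cx^{-a}$. We have $a>0$ because $\Phi$ vanishes at infinity. We have $a<\theta$ because $j(h)\le1$ and $h(x)\ge c(1\wedge x^\theta)$. Thus $(\mathrm C_a)$ holds.
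\end{proof}

\subsection{Some exit problems}\label{ss:exit}

We finally prove Lemma \ref{hit}. Both bounds are clear when $x>r$, so we assume $x\le r$. By Lemma \ref{jump}, for $b\in(0,\alpha)$ and $r\geq1$,
\begin{equation}\label{mom}
\EE_x\big[|\hat Z_{T_r}|^b;T_r<\infty\big]\le C_b\,r^bu(x,r).
\end{equation}

\begin{proof}[Proof of Lemma \ref{hit}]
\textit{Step 1:} We first prove the sharp bounds when $p=1$. Since $Z$ is symmetric and oscillates, $\mathcal V(Z_t)\bm1_{\{t<\hat\zeta\}}$ is a martingale by \cite[Lemma 1]{CD}. We stop it at $t\wedge T_r$ and let $t\to\infty$. As $\mathcal V$ is bounded on $(0,r]$ and $T_r\wedge\hat\zeta<\infty$, we get $\mathcal V(x)=\EE_x[\mathcal V(\hat Z_{T_r});T_r<\infty]$. By \eqref{renewal} and \eqref{mom},
\[
cr^{\alpha/2}u(x,r)\le\mathcal V(x)\le Cr^{\alpha/2}u(x,r).
\]
Using \eqref{renewal} once more gives the result with $\theta_\pm=\alpha/2=\theta$.

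\step2 Let now $p\in(0,1]$. Fix a smooth function $\varkappa:\R_+\to[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For $b\in(0,\alpha)$, set $f_b(x)=\varkappa(x)x^b$. We claim that, as $x\to\infty$,
\begin{equation}\label{Lfb}
\cL f_b(x)=\big(\psi(b)+o(1)\big)x^{b-\alpha},
\end{equation}
and that $o(1)$ can be replaced by $O(x^{-\kappa_1})$ in the setting of Lemma \ref{rate}, where we may take $\kappa_1<\min(1,2-\alpha)$.

Indeed, $\cL_\alpha f_b(x)=\psi(b)x^{b-\alpha}+O(x^{-1-\alpha})$, and an integration by parts gives
\[
(\cL-\cL_\alpha)f_b(x)=\int_0^\infty\big[\tilde f_b'(x+z)-\tilde f_b'(x-z)\big]\big(\bar\nu(z)-\bar\nu_\alpha(z)\big)\dr z.
\]
For $x\ge2$, the bracket is bounded by $Czx^{b-2}$ if $z\le x/2$, and by $C((x+z)^{b-1}+|x-z|^{b-1})$ otherwise. Bounded values of $z$ contribute $O(x^{b-2})$, since $z(\bar\nu+\bar\nu_\alpha)(z)$ is integrable near $0$. For large $z$, the difference $\bar\nu(z)-\bar\nu_\alpha(z)$ is $o(z^{-\alpha})$, respectively $O(z^{-\alpha-\kappa_1})$. The claim follows from the substitution $z=xy$.

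\step3 We choose two functions $g_\pm$. If $\theta_-<\theta<\theta_+$, we take $g_\pm=f_{\theta_\pm}$. In the setting of Lemma \ref{rate}, with $\theta_\pm=\theta$, we take $g_\pm=f_\theta\mp f_b$, where $(\theta-\kappa_1)_+<b<\theta$. In both cases, $g_\pm(x)\sim x^{\theta_\pm}$ at infinity. By \eqref{Lfb} and the sign of $\psi$, there is $x_2\ge1$ such that
\[
\cL g_-\le0\le\cL g_+\qquad\text{on }[x_2,\infty).
\]
The function $\cL g_-$ is bounded on $(0,x_2]$, while $\cL1(x)=-p\bar\nu(x)\le-p\bar\nu(x_2)<0$ there. So, for $A$ large enough, $\cL(g_-+A)\le0$ on $(0,\infty)$, and $(g_-(|\hat Z_t|)+A)\bm1_{\{t<\hat\zeta\}}$ is a non-negative supermartingale. Stopping it at $T_r$ gives
\[
r^{\theta_-}u(x,r)\le g_-(x)+A\le C(1+x)^{\theta_-}.
\]
For the lower bound, take $x\in(x_2,r]$, and stop $g_+(|\hat Z_t|)$ when $|\hat Z|$ leaves $(x_2,r]$. By \eqref{mom}, we obtain a uniformly integrable submartingale, and
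\[
g_+(x)\le\sup_{[0,x_2]}|g_+|+\EE_x\big[|\hat Z_{T_r}|^{\theta_+};T_r<\infty\big]\le C+Cr^{\theta_+}u(x,r).
\]
For $x$ larger than some $x_1$, we have $g_+(x)-C\ge x^{\theta_+}/2$, which ends the proof.
\end{proof}

\appendix
\section{On the PDE result}

\begin{proposition}\label{pde}
Let $a\in(0,\theta]$. There is a constant $c_a$, positive if $a<\theta$ and zero if $a=\theta$, such that for all $f\in C^\infty_c((0,\infty))$ and $t\ge0$,
\[
\EE[f(R^a_t)]=\int_0^t\EE[\cL_\alpha f(R^a_{t'})]\dr t'+c_a\,t^{a/\alpha}\int_0^\infty f(x)x^{-1-a}\dr x.
\]
\end{proposition}

\begin{proof}
By scaling, $\nn_a(1-e^{-s\zeta})=Cs^{a/\alpha}$. The compensation formula for the Poisson point process of excursions and Lemma \ref{dynkin} give, for $s>0$,
\[
\int_0^\infty e^{-st}\,\EE\big[(sf-\cL_\alpha f)(R^a_t)\big]\dr t=\frac{j(f)}{Cs^{a/\alpha}},
\]
where $j(\dr x)=x^{-1-a}\dr x$ if $a<\theta$, and $j=0$ if $a=\theta$. We divide by $s$ and invert the Laplace transform, both sides of the claimed identity being continuous in $t$.
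\end{proof}

The kernel of $\cL_\alpha$ is symmetric, so this is the weak form of the equation given in the introduction. It also shows that, for fixed $p$, the processes $R^a$ have pairwise distinct laws.

\end{document}
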